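\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mf}{\mathcal{M}\textnormal{f}}
\newcommand{\Nf}{\mathrm{Nf}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\wC}{\widetilde{C}}

\begin{document}

\title[Marked schemes on truncations of a strongly stable ideal]{A short proof of the comparison theorem for marked schemes on truncations of a strongly stable ideal}
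\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J\subset K[x_0,\dots,x_n]$ be a saturated strongly stable ideal. Bertone, Cioffi, Lella and Roggero embedded the marked schemes $\Mf(J_{\geq m})$ in affine spaces of low dimension, constructed closed embeddings $\phi_m\colon\Mf(J_{\geq m-1})\hookrightarrow\Mf(J_{\geq m})$, estimated the growth of the tangent spaces and determined when $\phi_m$ is an isomorphism. We give a short, self-contained proof of these results, which needs neither a term order nor the superminimal reduction. The image of $\phi_m$ is defined by the vanishing of an explicit set of coordinates, and $\Mf(J_{\geq m})$ contains an explicit linear space transverse to it. We also show that the image, although it is a linear section in the standard embedding, need not be one in the embedding of low dimension.
\end{abstract}

\maketitle

\section*{Introduction}

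Let $H$ be a strongly stable ideal of $S=K[x_0,\dots,x_n]$. The homogeneous ideals $I$ for which the monomials outside $H$ are a basis of $S/I$ are the points of an affine scheme $\Mf(H)$, the \emph{$H$-marked scheme} of Cioffi and Roggero \cite{CR}. When $H=J_{\geq m}$ is a truncation of a saturated ideal $J$ and $m$ is large, $\Mf(H)$ is an open subscheme of a Hilbert scheme \cite{BLR}. The number of coordinates grows with $m$, so one wants to know which coordinates are superfluous and how small $m$ can be taken.

Bertone, Cioffi, Lella and Roggero settled both questions in \cite{BCLR}. They proved that one polynomial for each minimal generator of $J$ supplies enough coordinates \cite[Theorem 5.4]{BCLR}. Their main result \cite[Theorem 5.7]{BCLR}, modelled on a theorem for Gr\"obner strata \cite[Theorem 4.7]{LR1}, compares consecutive truncations. It states that $\Mf(J_{\geq m-1})$ is a linear section of $\Mf(J_{\geq m})$ and bounds from below the difference between the dimensions of the tangent spaces at the origin. It also states that the two schemes are isomorphic exactly when the two truncations coincide or $x_1$ divides no minimal generator of $J$ of degree $m+1$.

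The proof in \cite{BCLR} works with defining equations, which are obtained from Buchberger-like criteria and from the superminimal reduction. Two later treatments are the closest to this paper. Lella and Roggero described the functor of points of a marked scheme and compared the truncations as functors \cite[Section 2 and Theorem 3.4]{LR2}. Bertone, Cioffi and Roggero set $x_0=1$ and developed marked bases with tails of bounded degree, over the larger class of quasi-stable ideals \cite[Section 4, Proposition 6.7 and Corollary 6.11]{BCR}. Both treatments rest on a theory of reduction, whose termination and uniqueness are proved by ordering cofactors lexicographically. They remain the references for these results in recent work \cite{BCL,BCOS}.

We take the functorial viewpoint from \cite{LR2} and the dehomogenization from \cite{BCR}, and show that the theory of reduction can then be left out. A point of $\Mf(J_{\geq m})$ is an ideal of a polynomial ring in $x_1,\dots,x_n$ whose normal form satisfies
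\[
\deg\Nf(f)\leq\max\{m,\deg f\}.
\]
In this description $\phi_m$ is an inclusion, and one multiplication by $x_1$ gives the equations of its image. A family of ideals written down directly gives the estimate on tangent spaces. The embedding of low dimension needs only the fact that the monomials outside a strongly stable ideal span the relevant quotients, which follows by induction on the variables.

We obtain in this way Theorems 5.4 and 5.7 of \cite{BCLR}, scheme-theoretically and over any field, together with an upper bound for the growth of the tangent space. One point in the statement needs care. The linear space that cuts out $\Mf(J_{\geq m-1})$ must be taken in the affine space in which $\Mf(J_{\geq m})$ is originally defined. The proof in \cite{BCLR} places it in the affine space of low dimension, and we show that there it may not exist. We do not discuss the algorithms of \cite{BCLR}.

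Section \ref{sec:not} contains the two lemmas on strongly stable ideals that we need. In Section \ref{sec:back} we recall the definition of marked schemes and reprove the description of their points, so that no result of \cite{BCLR,BCR,LR2} is assumed. Section \ref{sec:emb} gives the embedding of low dimension (Theorem \ref{thm:emb}) and Section \ref{sec:rel} the comparison theorem (Theorem \ref{thm:main}). Section \ref{sec:ex} contains two examples on linear sections.

\section{Notations and generalities}\label{sec:not}

Let $K$ be a field, $n\geq1$, $S=K[x_0,\dots,x_n]$ and $R=K[x_1,\dots,x_n]$, with $x_0<\dots<x_n$. For a $K$-algebra $A$ we put $S_A=S\otimes_KA$ and $R_A=R\otimes_KA$, and $\langle E\rangle$ denotes the $A$-module spanned by a set $E$ of polynomials. A subscript $t$ selects the homogeneous elements of degree $t$, and a subscript $\leq t$ the elements of degree at most $t$. The letters $b,u,v,w$ stand for monomials.

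Monomial ideals are assumed to be proper, and keep their names when the coefficient ring changes. For a monomial ideal $H$, we write $B_H$ for the set of its minimal monomial generators and $\cN(H)$ for the set of monomials outside it. The ideal $H$ is \emph{strongly stable} if $x_ku/x_i\in H$ whenever $u\in H$, $x_i\mid u$ and $k>i$.

In the next two lemmas $P$ is either $S_A$ or $R_A$, and $H\subset P$ is strongly stable.

\begin{lemma}\label{lem:small}
If $v\in\cN(H)$ and $x_iv=wb$ with $b\in B_H$, then every variable dividing $w$ is smaller than $x_i$.
\end{lemma}

\begin{proof}
Suppose that $x_k\mid w$ with $k\geq i$. Then $u=x_iv/x_k$ lies in $H$. Either $k=i$ and $v=u$, or $x_i\mid u$ and $v=x_ku/x_i$. In both cases $v\in H$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:span}
Let $I\subseteq P$ be an ideal that contains, for every $b\in B_H$, a polynomial $b-T_b$ with $T_b\in\langle\cN(H)\rangle$. Then $P=I+\langle\cN(H)\rangle$.
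\end{lemma}

\begin{proof}
The image $L$ of $\langle\cN(H)\rangle$ in $P/I$ contains the classes of $1$ and of every $b\in B_H$. We prove that $x_iL\subseteq L$, assuming this for all smaller variables. Let $v\in\cN(H)$. Either $x_iv\in\cN(H)$, or $x_iv=wb$ with $b\in B_H$. In the second case the class of $x_iv$ lies in $wL$, and $wL\subseteq L$ by Lemma \ref{lem:small}. So $L$ is an ideal containing $1$.
\end{proof}

For homogeneous ideals over a field this is \cite[Theorem 2.2]{CR}, and an affine version is in \cite[Section 4]{BCR}. Arguing with the multiplication maps on the span of an order ideal is familiar from border bases \cite{Mou}.

If $P=I\oplus\langle\cN(H)\rangle$, the projection $\Nf\colon P\to\langle\cN(H)\rangle$ with kernel $I$ is the \emph{normal form} modulo $I$. Lemma \ref{lem:span} applies to the subideal of $I$ generated by the polynomials $b-\Nf(b)$, and gives
\begin{equation}\label{eq:gen}
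I=\bigl(b-\Nf(b) : b\in B_H\bigr).
\end{equation}

\section{Background on marked schemes}\label{sec:back}

Let $H\subset S$ be strongly stable. An \emph{$H$-marked set} over $A$ is a family $G$ of forms
\[
f_b=b-\sum_{v\in\cN(H)_{\deg b}}c_{bv}\,v,\qquad b\in B_H,\quad c_{bv}\in A.
\]
Its \emph{$S$-polynomials} are the forms $(u/b)f_b-(u/b')f_{b'}$, where $u=\operatorname{lcm}(b,b')$. By \cite[Lemma 1.1]{EK}, each monomial of $H$ has a unique expression $wb$ in which $b\in B_H$ and no variable of $w$ exceeds the smallest variable $\min(b)$ of $b$. Let $V$ be the family of the corresponding products $wf_b$. Thus $V$ is indexed by the monomials of $H$.

The marked scheme is defined as follows (\cite[Section 4]{CR}, \cite[Section 2.3]{BCLR}). Take the marked set whose coefficients are indeterminates $C=\{C_{bv}\}$. Each of its $S$-polynomials is written as an element of $\langle V\rangle$ plus a remainder in $\langle\cN(H)\rangle$. The coefficients of the remainders generate an ideal $\mathfrak A_H\subseteq K[C]$, and
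\[
\Mf(H)=\operatorname{Spec}K[C]/\mathfrak A_H\subseteq\Af^{|C|}.
\]
The origin is the point $H$, and $T_0$ denotes the Zariski tangent space there.

The following description is due to Lella and Roggero \cite[Section 2]{LR2}. An induction on the variables like the one below appears in \cite[Theorem 4.7]{BCLR} and \cite[Theorem 1.10]{LR2}.

\begin{proposition}\label{prop:points}
The map $G\mapsto(G)$ is a bijection, natural in $A$, from the $A$-points of $\Mf(H)$ to the homogeneous ideals $I\subseteq S_A$ such that $S_A=I\oplus\langle\cN(H)\rangle$.
\end{proposition}

\begin{proof}
Such an ideal $I$ contains exactly one marked set, $G=\{b-\Nf(b)\}$, and $I=(G)$ by \eqref{eq:gen}. The remainders specialize to elements of $I\cap\langle\cN(H)\rangle=0$, so $G$ is an $A$-point.

Conversely, let $G$ be an $A$-point, so that its $S$-polynomials lie in $\langle V\rangle$. We prove that $x_i\langle V\rangle\subseteq\langle V\rangle$, assuming this for all smaller variables. Let $wf_b\in V$. If $x_i\leq\min(b)$, then $x_iwf_b\in V$. Otherwise all variables of $w$ are smaller than $x_i$, and it suffices to show that $x_if_b\in\langle V\rangle$. Write $x_ib=w'b'$ with $w'f_{b'}\in V$. Here $b'\neq b$ because $x_i>\min(b)$, so $\operatorname{lcm}(b,b')=x_ib$. Hence $x_if_b-w'f_{b'}$ is an $S$-polynomial, and $x_if_b\in\langle V\rangle$.

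Therefore $\langle V\rangle=(G)$. By Lemma \ref{lem:span}, $V_t$ and $\cN(H)_t$ together span the free module $(S_A)_t$. Their total number is its rank, so they form a basis.
\end{proof}

\section{\texorpdfstring{Truncations and their embedding in low dimension}{Truncations and their embedding in low dimension}}\label{sec:emb}

From now on $J\subset S$ is a saturated strongly stable ideal and $m$ is an integer. If $x_0u\in J$, then $x_iu\in J$ for all $i$, and so $u\in J$. Hence $B:=B_J$ is contained in $R$. It generates there a strongly stable ideal $\fj$, and we put $N:=\cN(\fj)\subset R$.

\subsection{Dehomogenization}

\begin{definition}
Let $\cM_m(A)$ be the set of ideals $\fa\subseteq R_A$ such that $R_A=\fa\oplus\langle N\rangle$ and
\begin{equation}\label{eq:deg}
\deg\Nf(u)\leq\max\{m,\deg u\}\qquad\text{for every monomial }u.
\end{equation}
\end{definition}

An equivalent requirement on $\fa$ is that
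\begin{equation}\label{eq:filt}
(R_A)_{\leq t}=\fa_{\leq t}\oplus\langle N_{\leq t}\rangle\qquad\text{for every }t\geq m.
\end{equation}

\begin{proposition}\label{prop:aff}
Setting $x_0=1$ identifies the $A$-points of $\Mf(J_{\geq m})$ with $\cM_m(A)$, naturally in $A$.
\end{proposition}

\begin{proof}
We use Proposition \ref{prop:points}. For $t\geq m$, setting $x_0=1$ is an isomorphism $(S_A)_t\to(R_A)_{\leq t}$ that maps $\cN(J_{\geq m})_t$ onto $N_{\leq t}$. It turns multiplication by $x_0$ into inclusion.

A point $I$ is zero in degrees below $m$. For $t\geq m$, the image $E_t$ of $I_t$ is a complement of $\langle N_{\leq t}\rangle$ in $(R_A)_{\leq t}$, and $E_{t+1}$ contains $E_t$ and every $x_iE_t$. So $\fa=\bigcup_tE_t$ is an ideal with $\fa\cap\langle N\rangle=0$. This forces $\fa_{\leq t}=E_t$, whence \eqref{eq:filt} holds and $\fa$ determines $I$. Conversely, if $\fa$ satisfies \eqref{eq:filt}, the preimages of the modules $\fa_{\leq t}$ in $(S_A)_t$, for $t\geq m$, form a point $I$.
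\end{proof}

Let $U_m$ consist of $B$ and of the monomials of $\fj$ of degree at most $m$. Setting $x_0=1$ maps the minimal generators of $J_{\geq m}$ bijectively onto $U_m$. The coordinates of $\Mf(J_{\geq m})$ can therefore be written as
\[
C^{[m]}=\bigl\{C_{uv} : u\in U_m,\ v\in N,\ \deg v\leq\max\{m,\deg u\}\bigr\},
\]
and \emph{the value of $C_{uv}$ at $\fa$ is the coefficient of $v$ in $\Nf(u)$}. Let $\wC^{[m]}$ be the subset of the $C_{uv}$ with $u\in B$. These are the coefficients of the superminimal polynomials of \cite{BCLR}.

\subsection{The embedding}

In this subsection we drop the superscript $[m]$. Let $\mathcal F\subset R_{K[\wC]}$ be the set of the polynomials $F_b=b-\sum_vC_{bv}v$ with $b\in B$. By Lemma \ref{lem:span}, for each monomial $u$ we can choose $\nu(u)\in\langle N\rangle$ congruent to $u$ modulo $(\mathcal F)$, with $\nu(u)=u$ when $u\in N$. Fix any such choice and extend $\nu$ linearly over $K[\wC]$. Consider the following sets:
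\begin{itemize}
\item $\mathfrak B$, the differences between $C_{uv}$ and the coefficient of $v$ in $\nu(u)$, for $u\in U_m\setminus B$ and $v\in N_{\leq m}$;
\item $\mathfrak D_1$, the coefficients of the monomials of degree greater than $m$ in $\nu(u)$, for $u\in U_m\setminus B$;
\item $\mathfrak D_2$, the coefficients of the elements of $(\mathcal F)\cap\langle N\rangle$.
\end{itemize}
The superminimal reduction, read at $x_0=1$, provides one possible choice of $\nu$. For that choice these are the sets of \cite[Definition 5.2]{BCLR}, so the next statement contains \cite[Theorem 5.4]{BCLR}.

\begin{theorem}\label{thm:emb}
The ideal $\mathfrak A=\mathfrak A_{J_{\geq m}}$ is generated by $\mathfrak B\cup\mathfrak D_1\cup\mathfrak D_2$. The projection to $\Af^{|\wC|}$ maps $\Mf(J_{\geq m})$ isomorphically onto the closed subscheme defined by $\mathfrak A\cap K[\wC]=(\mathfrak D_1\cup\mathfrak D_2)K[\wC]$.
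\end{theorem}

\begin{proof}
We show that a homomorphism $K[C]\to A$ kills $\mathfrak A$ if and only if it kills $\mathfrak B\cup\mathfrak D_1\cup\mathfrak D_2$. Let $F$ and $\nu_A$ be the specializations of $\mathcal F$ and $\nu$. Then $\nu_A$ fixes $\langle N\rangle$, and $f-\nu_A(f)\in(F)$ for every $f\in R_A$.

If $\mathfrak A$ is killed, the homomorphism is a point $\fa\in\cM_m(A)$, and $F\subset\fa$. Hence $\nu_A=\Nf$ and $(F)\cap\langle N\rangle=0$, so the three sets are killed.

Conversely, suppose that the three sets are killed, and put $\fa=(F)$. Every $\nu(wF_b)$ lies in $(\mathcal F)\cap\langle N\rangle$, so $\nu_A(\fa)=0$ by $\mathfrak D_2$. Thus $R_A=\fa\oplus\langle N\rangle$ and $\Nf=\nu_A$. Let $G$ be the $J_{\geq m}$-marked set given by the homomorphism. By $\mathfrak B$ and $\mathfrak D_1$, setting $x_0=1$ turns $G$ into $\{u-\Nf(u):u\in U_m\}\subset\fa$. Lemma \ref{lem:span} gives $(S_A)_t=(G)_t+\langle\cN(J_{\geq m})_t\rangle$, and for $t\geq m$ setting $x_0=1$ yields \eqref{eq:filt}. So $\fa$ is a point of $\cM_m(A)$ with the given coordinates, and $\mathfrak A$ is killed.

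This proves the first assertion. The second follows because $\mathfrak D_1\cup\mathfrak D_2\subset K[\wC]$, while $\mathfrak B$ consists of one relation for each variable outside $\wC$, equating it to an element of $K[\wC]$.
\end{proof}

\section{\texorpdfstring{Comparison of the schemes $\Mf(J_{\geq m})$}{Comparison of the marked schemes of the truncations}}\label{sec:rel}

Let $\Omega$ be the number of monomials of $B$ of degree $m+1$ that are divisible by $x_1$, and let $\Theta=|B_{\leq m-1}|$. Put
\[
\Sigma=\{b/x_1 : b\in B_{m+1},\ x_1\mid b\}\subseteq N_m,
\]
so that $|\Sigma|=\Omega$. Since $x_1$ is the smallest variable of $R$, Lemma \ref{lem:small} gives
\begin{equation}\label{eq:sigma}
x_1v\in N\qquad\text{for every }v\in N_m\setminus\Sigma.
\end{equation}
Let $\rho$ be the largest degree of a monomial of $B$ divisible by $x_1$, or $0$ if there is none.

\begin{theorem}\label{thm:main}
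Let $J$ be a saturated strongly stable ideal and $m$ an integer.
\begin{enumerate}[(i)]
\item The map $I\mapsto I_{\geq m}$ is a closed embedding $\phi_m\colon\Mf(J_{\geq m-1})\to\Mf(J_{\geq m})$. Its image is the scheme-theoretic intersection of $\Mf(J_{\geq m})$ with the linear subspace of $\Af^{|C^{[m]}|}$ defined by the $\Omega\cdot\dim_KJ_{m-1}$ equations
\begin{equation}\label{eq:lin}
C_{uv}=0,\qquad u\in\fj,\quad\deg u\leq m-1,\quad v\in\Sigma.
\end{equation}
Moreover $\wC^{[m-1]}\subseteq\wC^{[m]}$, and the following square of closed embeddings commutes, the bottom arrow setting the additional coordinates to zero:
\begin{equation}\label{eq:square}
\begin{tikzcd}
\Mf(J_{\geq m-1})\arrow[r,hook,"\phi_m"]\arrow[d,hook] & \Mf(J_{\geq m})\arrow[d,hook]\\
\Af^{|\wC^{[m-1]}|}\arrow[r,hook] & \Af^{|\wC^{[m]}|}
\end{tikzcd}
\end{equation}
\item The tangent spaces at the origin satisfy
\[
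\Omega\cdot\Theta\ \leq\ \dim T_0\Mf(J_{\geq m})-\dim T_0\Mf(J_{\geq m-1})\ \leq\ \Omega\cdot\dim_KJ_{m-1}.
\]
\item The schemes $\Mf(J_{\geq m-1})$ and $\Mf(J_{\geq m})$ are isomorphic if and only if $J_{\geq m-1}=J_{\geq m}$ or $\Omega=0$. In that case $\phi_m$ is an isomorphism.
\end{enumerate}
In particular, $\Mf(J_{\geq\rho-1})\simeq\Mf(J_{\geq m})$ for every $m\geq\rho$.
\end{theorem}

\begin{proof}
(i) By Proposition \ref{prop:aff}, $\phi_m$ is the inclusion $\cM_{m-1}(A)\subseteq\cM_m(A)$. By \eqref{eq:deg}, an ideal $\fa\in\cM_m(A)$ belongs to $\cM_{m-1}(A)$ exactly when $\deg\Nf(u)\leq m-1$ for all monomials $u\in\fj$ of degree at most $m-1$. This implies \eqref{eq:lin}.

Conversely, assume \eqref{eq:lin} and let $u$ be such a monomial. Write $\Nf(u)=h+g$ with $h\in\langle N_m\setminus\Sigma\rangle$ and $\deg g\leq m-1$. Then $x_1h\equiv x_1(u-g)$ modulo $\fa$, and $x_1h\in\langle N_{m+1}\rangle$ by \eqref{eq:sigma}. So $x_1h$ is the normal form of a polynomial of degree at most $m$. By \eqref{eq:deg} it has degree at most $m$, and hence $h=0$. Since $A$ is arbitrary, $\phi_m$ is an isomorphism onto the closed subscheme defined by \eqref{eq:lin}.

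The vertical arrows of \eqref{eq:square} are given by Theorem \ref{thm:emb}. Both paths in the square send $\fa$ to the coefficients of the polynomials $\Nf(b)$, $b\in B$, so the square commutes.

\smallskip
(ii) The upper bound follows from (i). For the lower bound, let $\fj'$ be the ideal spanned by the monomials of $\fj$ that are not in $B_{\leq m-1}$. For arbitrary $\lambda_{bv}\in A$, consider the module
\[
\fa_\lambda=\fj'+\Bigl\langle\, b-\sum_{v\in\Sigma}\lambda_{bv}v\ :\ b\in B_{\leq m-1}\Bigr\rangle.
\]
For $i\geq1$ we have $x_ib\in\fj'$. For $v\in\Sigma$ we have $x_1v\in\fj$, so $x_iv\in\fj$ by strong stability, and $x_iv\in\fj'$ because its degree is $m+1$. Thus $\fa_\lambda$ is an ideal. It is a complement of $\langle N\rangle$, and the normal forms of the monomials of $\fj$ lie in $\langle\Sigma\rangle$, so $\fa_\lambda\in\cM_m(A)$.

Therefore $\Mf(J_{\geq m})$ contains the linear space $\Lambda$ on which the $\Omega\cdot\Theta$ coordinates $C_{bv}$, with $b\in B_{\leq m-1}$ and $v\in\Sigma$, are free and all the others vanish. The free coordinates vanish on the image of $\phi_m$. Hence $T_0\Mf(J_{\geq m})$ contains the direct sum of $\Lambda$ and $T_0\Mf(J_{\geq m-1})$.

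\smallskip
(iii) The conditions $J_{\geq m-1}=J_{\geq m}$, $J_{m-1}=0$ and $\Theta=0$ are equivalent. If they hold, or if $\Omega=0$, the system \eqref{eq:lin} is empty and $\phi_m$ is an isomorphism. Otherwise $\Omega\cdot\Theta>0$, and by (ii) $\phi_m$ identifies $\Mf(J_{\geq m-1})$ with a proper closed subscheme of $\Mf(J_{\geq m})$. A Noetherian ring is not isomorphic to its quotient by a nonzero ideal, since its surjective endomorphisms are injective. So the two schemes are not isomorphic.

The last assertion holds because $\Omega=0$ for every $m\geq\rho$.
\end{proof}

\begin{remark}
Multiplication by $x_1$, and the coordinates $C_{bv}$ singled out in (ii), already occur in the proof of \cite[Theorem 5.7]{BCLR}. There they are followed through the superminimal reduction and the linearized equations. Here the bound \eqref{eq:deg} and the ideals $\fa_\lambda$ replace those computations.
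\end{remark}

\begin{corollary}
For every $m\geq\rho-1$, the scheme $\Mf(J_{\geq m})$ is isomorphic to a closed subscheme of $\Af^{|\wC^{[\rho-1]}|}$. If $J_{\rho-2}\neq0$, then $\rho$ is the least integer $m_0$ such that $\phi_m$ is an isomorphism for all $m\geq m_0$. If $J_{\rho-2}=0$, then every $\phi_m$ is an isomorphism.
\end{corollary}

\begin{proof}
The first claim combines Theorems \ref{thm:emb} and \ref{thm:main}. If $J_{\rho-2}\neq0$, both $\Omega$ and $\Theta$ are positive for $m=\rho-1$. If $J_{\rho-2}=0$, then $\Theta=0$ for all $m\leq\rho-1$.
\end{proof}

\section{Examples}\label{sec:ex}

The proof of \cite[Theorem 5.7(i)]{BCLR} asserts more than the commutativity of \eqref{eq:square}, namely that the square is cartesian. The first example shows that this can fail. The second shows that no other linear subspace of $\Af^{|\wC^{[m]}|}$ will do in general. In both, $n=2$ and we write $x=x_1$, $y=x_2$.

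\begin{example}
Let $J=(y,x^4)$ and $m=3$, a case of \cite[Example 6.1]{BCLR}. Here $N=\{1,x,x^2,x^3\}$, and $\cM_3(A)$ consists of the ideals $(y-g,\,x^4-h)$ with arbitrary $g,h\in A[x]_{\leq3}$. So $\Mf(J_{\geq3})=\Af^{|\wC^{[3]}|}=\Af^8$.

Write $g=\sum g_ix^i$. We have $\Sigma=\{x^3\}$, and \eqref{eq:lin} requires the coefficient of $x^3$ to vanish in $\Nf(y)$, $\Nf(xy)$ and $\Nf(y^2)$. The first two conditions amount to $g_3=g_2=0$, and they imply the third. Thus $\Mf(J_{\geq2})\simeq\Af^6$, whereas $|\wC^{[2]}|=7$. The square \eqref{eq:square} is not cartesian.
\end{example}

\begin{example}
Let $J=(y^2,x^3y,x^5)$ and $m=4$. All eight monomials of $N$ have degree at most $4$, so \eqref{eq:deg} is automatic, and $|\wC^{[4]}|=24$. For $s,t\in K$ put $z=y-tx$ and
\[
\fa_{s,t}=(z^2-sx^2z,\ x^3z,\ x^5),\qquad \mathfrak b=(y^2-x^3,\ x^3y,\ x^5).
\]
Buchberger's criterion shows that $\fa_{s,0}$ and $\mathfrak b$ have initial ideal $\fj$ for the lexicographic order with $y>x$. The substitution $y\mapsto y-tx$ preserves leading terms. Hence $\mathfrak b$ and all the $\fa_{s,t}$ belong to $\cM_4(K)$.

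The ideal $\fa_{s,t}$ contains $z^2-sx^2z$, $xz^2$ and $z^3$. These polynomials have degree at most $3$, and their leading terms $y^2$, $xy^2$, $y^3$ are all the monomials of $\fj$ of degree at most $3$. So $\fa_{s,t}\in\cM_3(K)$. On the other hand $\Nf(xy^2)=x^4$ modulo $\mathfrak b$, so $\mathfrak b\notin\cM_3(K)$.

The point $p(s,t)\in\Af^{24}$ corresponding to $\fa_{s,t}$ is given by
\[
\Nf(y^2)=2txy-t^2x^2+sx^2y-stx^3,\qquad\Nf(x^3y)=tx^4,\qquad\Nf(x^5)=0.
\]
It follows that $p(1,0)+p(0,1)-p(1,1)$ is the point corresponding to $\mathfrak b$. Every linear subspace of $\Af^{24}$ that contains the image of $\phi_4$ therefore contains a point of $\Mf(J_{\geq4})$ outside that image.
\end{example}

\end{document}
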